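\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Var}{\textnormal{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{Diffusive random walks need not be cautious}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare two smallness conditions for a symmetric random walk $(W_n)$ on a finitely generated group. The walk is called diffusive if $\liminf \E|W_n|/\sqrt n<\infty$. It is called cautious if, for every $c>0$, the probability of staying in the ball of radius $c\sqrt n$ up to time $n$ does not tend to zero. Erschler and Zheng raised the question of whether the two conditions are equivalent. We answer it in the negative. We construct an explicit amenable group on which every non-degenerate symmetric finitely supported walk satisfies $\E|W_n|\leq C\sqrt n$ for a set of times of logarithmic density one, while almost surely $|W_n|>c\sqrt n$ for all large $n$. In particular, a diffusive walk does not force controlled F\o lner pairs to exist at any sequence of scales.
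\end{abstract}

\section{Introduction}

By a theorem of Lee and Peres \cite{LP}, the expected distance travelled in $n$ steps by a simple random walk on an infinite group is at least of order $\sqrt n$. This paper is about groups for which that order is attained. In the familiar examples, such as nilpotent groups, polycyclic groups and the lamplighter group over $\Z$, the walk also has a definite chance of staying in a ball whose radius is an arbitrarily small multiple of $\sqrt n$. This property, called cautiousness, comes from the work of Erschler and Ozawa \cite{EO}, who showed that it implies Shalom's property $H_{\mathrm{FD}}$. Both properties follow from the existence of controlled F\o lner pairs \cite{PZ,EZ}, and so they hold in amenable groups of finite Assouad--Nagata dimension \cite{EM}. Many groups which are small in these senses only along a sequence of scales are constructed in \cite{EZ,EZ2}.

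Erschler and Zheng \cite[Section 1]{EZ} left open whether the diffusive condition and the cautious condition, both understood along a sequence of times, are equivalent. The second easily implies the first. We prove that the converse fails. Our example $G$ is residually finite, and is an extension of a locally finite group by $\Z$. Every symmetric finitely supported random walk whose steps generate $G$ satisfies
$$\E|W_n|\leq C\sqrt n$$
outside a set of times of logarithmic density zero, and loses at most a power of $\log n$ at the exceptional times. On the other hand, for all large $n$,
$$\Prob\big(|W_n|\leq c\sqrt n\big)\leq \exp\big(-c(\log n)^2\big).$$

Small ball probabilities of this kind are typical of a random walk in a Euclidean space of large dimension. The difficulty is that the constant in the diffusive bound usually grows with the dimension. For instance, the Grigorchuk groups and the diagonal products discussed in \cite[Section 1.1]{EZ} can come within an arbitrarily slowly growing factor of $\sqrt n$ along a sequence of times, but not within a constant factor. We overcome this with crystallographic groups having seven generators and arbitrarily large rank, in which a typical Gaussian vector can be followed at a fixed fraction of the maximal Euclidean speed. These groups are then used as lamps in a diagonal product of wreath products, a method which we take from Brieussel and Zheng \cite{BZ}. The last section gives consequences for the spectral profile and for F\o lner pairs.

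\section{Diffusive and cautious random walks}

In this section, we recall the two conditions and check the implication which does hold between them.

Let $\Gamma$ be a finitely generated group with word length $|\cdot|$. We call a probability measure $\mu$ on $\Gamma$ admissible if it is symmetric and its support is a finite generating set. The $\mu$-random walk is $W_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$.

\begin{defn} (Erschler and Zheng \cite[(1.1) and (1.2)]{EZ})
The walk is diffusive if
$$\liminf_{n\to\infty}\frac{\E|W_n|}{\sqrt n}<\infty.$$
It is cautious if, for every $c>0$,
$$\limsup_{n\to\infty}\Prob\Big(\max_{i\leq n}|W_i|\leq c\sqrt n\Big)>0.$$
\end{defn}

Neither condition depends on the choice of word length.

\begin{prop}
A cautious random walk is diffusive.
\end{prop}
\bpr Suppose that the steps have length at most $R$, and that $n$ satisfies $\Prob(\max_{i\leq n}|W_i|\leq\sqrt n)\geq\delta$. Cut the trajectory into consecutive pieces. A piece ends when it has moved farther than $\sqrt n$ from its starting point, or when it has lasted $n$ steps. The durations of the pieces are independent, identically distributed, at most $n$, and of mean at least $\delta n$. Let $\nu$ be the number of pieces needed to reach time $n$. Wald's identity gives $\delta n\,\E\nu\leq 2n$. As $|W_n|\leq\nu(\sqrt n+R)$, we get $\E|W_n|\leq 2(\sqrt n+R)/\delta$.\epr

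\section{A family of crystallographic groups}

In this section, we define the lamp groups and estimate their word metrics. Here and in Section 4, the letter $C$ denotes absolute constants.

Fix $k\geq4$, and let $\|\cdot\|$ be the Euclidean norm on $\R^k$. Let $B=B_k$ be the group of signed permutation matrices. Let $A=A_k=\Z^k\rtimes B$ be the group of maps $y\mapsto\gamma y+z$, with $\gamma\in B$ and $z\in\Z^k$. The linear part of $\alpha\in A$ is written $\overline\alpha$. Define $v\in\Z^k$ by
$$v_i=\big\lceil (k/i)^{1/4}\big\rceil,\qquad 1\leq i\leq k.$$
Since $1\leq v_i\leq 2(k/i)^{1/4}$, we have
\begin{equation}\label{v}
k\leq\|v\|^2\leq 8k.
\end{equation}

\begin{defn}
We denote by $\|\cdot\|_*$ the $B$-invariant norm on $\R^k$ whose unit ball is the convex hull of the orbit $Bv$.
\end{defn}

For $z\in\R^k$, let $z_1^*\geq\dots\geq z_k^*$ be the numbers $|z_i|$ in decreasing order. The unit ball of $\|\cdot\|_*$ contains the box $\prod_i[-v_i,v_i]$ and all its images under $B$. This gives the following standard comparisons:
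\begin{equation}\label{norms}
\frac{\|z\|}{\sqrt{8k}}\leq\|z\|_*\leq\max_{1\leq p\leq k}\,(p/k)^{1/4}z_p^*\leq\|z\|_\infty.
\end{equation}
For a standard Gaussian vector, the first and third quantities are both of order one, whatever the dimension. This is the reason for the choice of $v$.

We use seven involutions $\tau_1,\dots,\tau_7$ of $A$.
\begin{itemize}
\item[(i)] $\tau_1$ and $\tau_2$ permute the coordinates by $i\mapsto 1-i$ and $i\mapsto -i$ modulo $k$, and $\tau_3$ exchanges the first two coordinates.
\item[(ii)] $\tau_4$ and $\tau_5$ replace $y_1$ by $-y_1$ and by $1-y_1$ respectively, and fix the other coordinates.
\item[(iii)] $\tau_6(y)=-y$ and $\tau_7(y)=v-y$.
\end{itemize}
Thus $\zeta=\tau_1\tau_2$ shifts the coordinates cyclically, $\tau_5\tau_4$ is the translation by the basis vector $e_1$, and $\tau_7\tau_6$ is the translation by $v$. A word in $\tau_1,\dots,\tau_7$ is called balanced if each letter occurs an even number of times. A balanced word represents an element of $[A,A]$.

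\begin{lem}\label{crude}
Every $\alpha\in A$ is represented by a word of length at most $8k^3+8k\|\alpha(0)\|_1$. If $\alpha\in[A,A]$, this word can be chosen balanced.
\end{lem}
\bpr Consider the words $\zeta^i\tau_r\zeta^{-i}$, with $0\leq i<k$ and $r\in\{3,4,5\}$. Each has length at most $4k$. A permutation is a product of at most $k^2$ of them, a change of signs is a product of at most $k$, and the translation by $z$ is a product of $2\|z\|_1$. This proves the first assertion.

There are three homomorphisms $A\to\Z/2$, given by the parity of the underlying permutation, the parity of the number of minus signs, and the parity of the sum of the coordinates of $\alpha(0)$. Their values on $\tau_3,\tau_4,\tau_5$ are $(1,0,0)$, $(0,1,0)$, $(0,1,1)$, which are linearly independent. So if $\alpha\in[A,A]$, each value of $r$ is used an even number of times, and the word is balanced.\epr

\begin{prop}\label{lamp}
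Every $\alpha\in[A,A]$ is represented by a balanced word of length at most $2\|\alpha(0)\|_*+Ck^4$.
\end{prop}
\bpr By Carath\'eodory's theorem, we can write
$$\alpha(0)=\sum_{i=0}^k\lambda_i\gamma_iv,\qquad \gamma_i\in B,\quad\lambda_i\geq0,\quad\sum_i\lambda_i=\|\alpha(0)\|_*.$$
Let $q_i=\lfloor\lambda_i/2\rfloor$, and spell $\gamma_i$ as in Lemma~\ref{crude}. The word $\gamma_i(\tau_7\tau_6)^{2q_i}\gamma_i^{-1}$ is balanced, has length at most $2\lambda_i+16k^3$, and represents the translation by $2q_i\gamma_iv$. Let $\alpha_1$ be the product of these $k+1$ translations. Then $\alpha_2=\alpha_1^{-1}\alpha$ lies in $[A,A]$, and
$$\|\alpha_2(0)\|_1\leq 2(k+1)\|v\|_1\leq Ck^2.$$
It remains to apply Lemma~\ref{crude} to $\alpha_2$.\epr

\section{The group $G$ and its word metric}

In this section, we construct $G$. We then bound its word length in terms of the displacements of the lamps.

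Let $F$ be the free product of an infinite cyclic group $\langle t\rangle$ with seven groups $\langle a_1\rangle,\dots,\langle a_7\rangle$ of order two. For a word $w$ in the letters $t^{\pm1},a_1,\dots,a_7$, let $|w|$ be its length and $h(w)$ the exponent sum of $t$. The heights of $w$ are the values of $h$ on its prefixes. An occurrence of $a_r$ has height $x$ if the prefix before it has height $x$. Let $L=(\Z/2)^7\wr\Z$, regarded as a quotient of $F$ in the usual way. A word $w$ is trivial in $L$ exactly when $h(w)=0$ and each $a_r$ occurs an even number of times at each height.

For $j\geq1$, set
$$m_j=2^{10^j},\qquad M_j=7m_j,\qquad k_j=\lceil\log M_j\rceil^2,\qquad N_j=m_{j+1}^4.$$
Logarithms are natural. We drop the index $j$ when it is fixed.

For $\beta\in\Z/M$, define $f_\beta(w)\in A=A_k$ as follows. Read $w$ from left to right, write down $\tau_r$ whenever $a_r$ occurs at a height congruent to $\beta+rm$ modulo $M$, and take the product. Then
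$$\rho_j(w)=\big((f_\beta(w))_\beta,\ h(w)\bmod M\big)$$
defines a homomorphism $\rho_j:F\to A\wr(\Z/M)$. Reducing the translation parts modulo $N$, we get a homomorphism $\pi_j$ from $F$ to the finite group $\big((\Z/N)^k\rtimes B\big)\wr(\Z/M)$.

\begin{defn}
The group $G$ is the image of $F$ in $L\times\prod_{j\geq1}\pi_j(F)$. We write $|\cdot|_G$ for its word length with respect to $t^{\pm1},a_1,\dots,a_7$.
\end{defn}

\begin{lem}\label{invisible}
If $w$ is trivial in $L$ and its heights lie in an interval of length less than $m_j$, then $\rho_j(w)=1$.
\end{lem}
\bpr For each $\beta$, there is at most one pair $(x,r)$ with $x$ in this interval and $x\equiv\beta+rm$ modulo $M$. Hence $f_\beta(w)$ is an even power of an involution.\epr

In particular, the kernel of $G\to L$ lies in the direct sum of the finite groups $\pi_j(F)$. So $G$ is an extension of a locally finite group by $\Z$, and is amenable. It is residually finite because $L$ is.

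Next we define the displacement of a lamp in such a way that it changes slowly. The involution $\tau_r$ fixes the point $p_r$, where $p_5=e_1/2$, $p_7=v/2$, and $p_r=0$ otherwise. Define $o:\Z/M\to\R^k$ by setting $o(rm)=p_r$ and interpolating linearly. Then
$$\|o(x)\|_*\leq 1/2,\qquad\|o(x+1)-o(x)\|_*\leq 1/m.$$
Put
$$Y_\beta(w)=f_\beta(w)\big(o(h(w)-\beta)\big)-o(-\beta),\qquad \ell_j(w)=m\max_\beta\|Y_\beta(w)\|_*.$$
Appending $a_r$ to $w$ does not change $Y_\beta(w)$, since $\tau_r$ fixes $o(rm)$. Appending $t^{\pm1}$ changes it by at most $1/m$ in the norm $\|\cdot\|_*$. Therefore
\begin{equation}\label{lip}
\ell_j(u)\leq|u|,\qquad\ell_j(wu)\leq\ell_j(w)+|u|,\qquad\|f_\beta(w)(0)\|_*\leq\frac{\ell_j(w)}{m}+1.
\end{equation}

\begin{lem}\label{sweep}
Let $w$ be trivial in $L$. There is a word $u$, trivial in $L$ and with heights in $[0,2M_j]$, such that $\pi_j(u)=\pi_j(w)$ and
$$|u|\leq C\big(\min\{\ell_j(w),m_jN_j\}+m_jk_j^4\big).$$
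\end{lem}
\bpr Each $f_\beta(w)$ is given by a balanced word, so it lies in $[A,A]$. The translation by $2z$ is the commutator of $\tau_6$ with a translation, and $N$ is even. Hence we stay in $[A,A]$ if we reduce the coordinates of $f_\beta(w)(0)$ to the range $[0,N)$. By (\ref{norms}), (\ref{lip}) and Proposition~\ref{lamp}, each $f_\beta(w)$ agrees modulo $N$ with a balanced word $\omega_\beta$ of length at most
$$q=2\min\{\ell_j(w)/m+1,\,N\}+Ck^4.$$

We write all the words $\omega_\beta$ at once, in at most $q$ sweeps. A sweep is the word $t^{2M}t^{-2M}$ with letters inserted in its first half. In the $i$-th sweep, for each $\beta\in\{0,\dots,M-1\}$ such that $\omega_\beta$ has an $i$-th letter, say $\tau_r$, we insert $a_r$ at height $\beta+rm$. This letter contributes to $f_\beta$ only. So the resulting word $u$ satisfies $\pi_j(u)=\pi_j(w)$ and $|u|\leq 5Mq$. It is trivial in $L$ because the $\omega_\beta$ are balanced.\epr

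\begin{prop}\label{metric}
Let $J\geq2$. If the heights of a word $w$ lie in $[-H,H]$, where $H<m_{J+1}/2$, then
$$|w|_G\leq C\big(H+\ell_J(w)+\ell_{J-1}(w)+m_Jk_J^4\big).$$
\end{prop}
\bpr Choose a word $u$ with the same image in $L$ as $w$, with heights in $[-H,H]$, and with $|u|\leq C(H+1)$. The word $w_J=wu^{-1}$ is trivial in $L$ and has heights in $[-H,H]$. By Lemma~\ref{invisible}, $\pi_i(w_J)=1$ for $i>J$.

For $j=J,J-1,\dots,1$, let $u_j$ be the word obtained by applying Lemma~\ref{sweep} to $w_j$ with index $j$, and set $w_{j-1}=w_ju_j^{-1}$. Since $2M_j<m_{j+1}$, Lemma~\ref{invisible} gives $\pi_i(u_j)=1$ for $i>j$. Hence $w_{j-1}$ is trivial in $L$ and $\pi_i(w_{j-1})=1$ for $i\geq j$. So $w_0$ is trivial in $G$, and
$$|w|_G\leq|u|+\sum_{j\leq J}|u_j|.$$
By (\ref{lip}),
\begin{align*}
|u_J|&\leq C\big(\ell_J(w)+|u|+m_Jk_J^4\big),\\
|u_{J-1}|&\leq C\big(\ell_{J-1}(w)+|u|+|u_J|+m_Jk_J^4\big).
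\end{align*}
For $j\leq J-2$ we use $|u_j|\leq Cm_j(N_j+k_j^4)\leq Cm_j^{41}\leq Cm_{j+2}$. These terms add up to at most $Cm_J$.\epr

\section{Norm estimates for twisted Markov operators}

In this section, we bound the Laplace transform and the Fourier transform of the displacement of a lamp. Both transforms are matrix coefficients of twisted Markov operators, a familiar device in the study of additive functionals of Markov chains (see for instance \cite{Lez}).

Fix an admissible measure on $G$. Lift it to a symmetric finitely supported probability measure $\mu$ on $F$, by dividing the mass of each element equally between a preimage and the inverse of that preimage. Choose $R$ such that every element of the support of $\mu$ has length at most $R$, and each of $t,a_1,\dots,a_7$ is equal in $G$ to a product of at most $R$ elements of the support. By Lemma~\ref{invisible}, these eight equalities also hold after applying $\rho_j$, once $m_j>R^2+1$. We regard $W_n$ as a word of length at most $Rn$, the concatenation of its steps. From now on, constants may depend on $\mu$ but not on $j$ or $n$, and $j$ is assumed to be large enough in terms of $\mu$.

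Equip $X=\Z/M\times B$ with the uniform probability measure. The group $F$ acts on $X$ on the right by
$$(x,\gamma)t=(x+1,\gamma),\qquad
(x,\gamma)a_r=\begin{cases}(x,\gamma\overline\tau_r)&\text{if }x=rm,\\ (x,\gamma)&\text{otherwise.}\end{cases}$$
Define a cocycle $b:X\times F\to\R^k$ by $b(\omega,wu)=b(\omega,w)+b(\omega w,u)$ and
$$b((x,\gamma),t)=\gamma\big(o(x+1)-o(x)\big),\qquad b(\omega,a_r)=0.$$
Induction on $|w|$ shows that
\begin{equation}\label{cocycle}
(-\beta,\gamma)w=\big(h(w)-\beta,\ \gamma\overline{f_\beta(w)}\big),\qquad b((-\beta,\gamma),w)=\gamma Y_\beta(w).
\end{equation}
For $\xi\in\C^k$, define a representation $U_\xi$ of $F$ on the complex Hilbert space $L^2(X)$, and an operator $P_\xi$, by
$$(U_\xi(w)\varphi)(\omega)=e^{\xi\cdot b(\omega,w)}\varphi(\omega w),\qquad P_\xi=\sum_s\mu(s)U_\xi(s).$$
By (\ref{cocycle}), $U_\xi$ factors through $\rho_j$. Let $Z_n=\gamma Y_\beta(W_n)$, where $(\beta,\gamma)$ is uniform in $X$ and independent of the walk. Then
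\begin{equation}\label{transform}
\E\,e^{\xi\cdot Z_n}=\langle P_\xi^n1,1\rangle.
\end{equation}
Finally, let
$$\Dir(\varphi)=\langle(I-P_0)\varphi,\varphi\rangle=\frac12\sum_s\mu(s)\|U_0(s)\varphi-\varphi\|^2.$$

We record three elementary facts. First, for $\xi,z\in\R^k$,
\begin{equation}\label{average}
\frac1{|B|}\sum_{\gamma\in B}(\xi\cdot\gamma z)^2=\frac{\|\xi\|^2\|z\|^2}{k}.
\end{equation}
Second, the word $\sigma_r=(a_rt)^M$ has length $2M$, and satisfies $h(\sigma_r)\equiv0$ modulo $M$ and $f_\beta(\sigma_r)=\tau_r$ for every $\beta$. Third, let $U$ be a unitary representation of $F$ which factors through $\rho_j$, let $\eps=\pm1$, and suppose that $\sum_s\mu(s)\|U(s)\varphi-\eps\varphi\|^2=2\delta$. Since $\rho_j(w)$ is the image of a product of at most $R|w|$ elements of the support of $\mu$, for every word $w$ we have
\begin{equation}\label{path}
\|U(w)\varphi-\eta\varphi\|\leq C|w|\sqrt\delta\qquad\text{for some }\eta\in\{1,\eps\}.
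\end{equation}

\begin{lem}\label{poincare}
For all $\varphi\in L^2(X)$, we have $\Var(\varphi)\leq Ck^6m^2\,\Dir(\varphi)$.
\end{lem}
\bpr Let $(x,\gamma)\in X$. By Lemma~\ref{crude}, $\gamma=\tau_{r_1}\cdots\tau_{r_p}$ with $p\leq8k^3$. Taking $0\leq x<M$, the word $w_{x,\gamma}=\sigma_{r_1}\cdots\sigma_{r_p}t^x$ has length at most $Cmk^3$. It sends every point $(x_0,\gamma_0)$ to $(x_0+x,\gamma_0\gamma)$. Hence $2\Var(\varphi)$ is the average of $\|U_0(w_{x,\gamma})\varphi-\varphi\|^2$ over $(x,\gamma)$, and (\ref{path}) applies.\epr

\begin{prop}\label{laplace}
If $\xi\in\R^k$ and $\|\xi\|\leq k^{-4}$, then for all $n$,
$$\E\,e^{\xi\cdot Z_n}\leq\exp\big(16R^2n\|\xi\|^2/m^2\big).$$
\end{prop}
\bpr Put
$$V(\omega)=\sum_s\mu(s)\big(\cosh(\xi\cdot b(\omega,s))-1\big).$$
For $s$ in the support of $\mu$, (\ref{norms}), (\ref{lip}) and (\ref{cocycle}) give $\|b(\omega,s)\|\leq\sqrt{8k}\,R/m$. Since $\cosh x-1\leq x^2$ for $|x|\leq1$, we obtain
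$$\|V\|_\infty\leq 8kR^2\|\xi\|^2/m^2,\qquad\int_XV\leq8R^2\|\xi\|^2/m^2,$$
where the second inequality uses (\ref{average}).

Let $\varphi$ be a unit vector and let $\psi=|\varphi|$. The map $(\omega,s)\mapsto(\omega s,s^{-1})$ preserves the product measure and changes the sign of $b$. Using this and $2\psi(\omega)\psi(\omega s)\leq\psi(\omega)^2+\psi(\omega s)^2$, we get
\begin{align*}
|\langle P_\xi\varphi,\varphi\rangle|
&\leq\sum_s\mu(s)\int_X\cosh(\xi\cdot b(\omega,s))\,\psi(\omega)\psi(\omega s)\,d\omega\\
&\leq1-\Dir(\psi)+\int_XV\psi^2\\
&\leq1-\Dir(\psi)+2\int_XV+2\|V\|_\infty\Var(\psi).
\end{align*}
By Lemma~\ref{poincare}, the last term is at most $Ck^7\|\xi\|^2\Dir(\psi)$, which is at most $\Dir(\psi)$ for large $j$. So the numerical radius
$$\mathrm w(P_\xi)=\sup_{\|\varphi\|=1}|\langle P_\xi\varphi,\varphi\rangle|$$
is at most $1+16R^2\|\xi\|^2/m^2$. Berger's power inequality (see \cite{Pea}) states that $\mathrm w(T^n)\leq\mathrm w(T)^n$ for every bounded operator $T$ on a complex Hilbert space. The result now follows from (\ref{transform}).\epr

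\begin{prop}\label{fourier}
There is $\kappa>0$, depending only on $\mu$, such that for all $\xi\in\R^k$ with $\|\xi\|\leq k^{-4}$ and all $n$,
$$\big|\E\,e^{i\xi\cdot Z_n}\big|\leq\exp\big(-\kappa n\|\xi\|^2/m^2\big).$$
\end{prop}
\bpr The representation $U=U_{i\xi}$ is unitary, so $P_{i\xi}$ is a self-adjoint contraction. Write $\|P_{i\xi}\|=1-\delta$. By (\ref{transform}), it is enough to prove that $\|\xi\|\leq Cm\sqrt\delta$.

Let $\varphi$ be a unit eigenvector with eigenvalue $\eps(1-\delta)$, where $\eps=\pm1$, and let $\psi=|\varphi|$. Then $\sum_s\mu(s)\|U(s)\varphi-\eps\varphi\|^2=2\delta$, and so $\Dir(\psi)\leq\delta$. As $0\leq\int_X\psi\leq1$, Lemma~\ref{poincare} gives
$$\|\psi-1\|^2=2-2\int_X\psi\leq2\Var(\psi)\leq Ck^6m^2\delta.$$

We apply (\ref{path}) to $\sigma_7\sigma_6$, and pass to the square of this word to remove the sign:
$$\|U((\sigma_7\sigma_6)^2)\varphi-\varphi\|\leq Cm\sqrt\delta.$$
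Each $f_\beta((\sigma_7\sigma_6)^2)$ is the translation by $2v$. So by (\ref{cocycle}), $U((\sigma_7\sigma_6)^2)$ is the operator of multiplication by $e^{2i\chi}$, where $\chi(x,\gamma)=\xi\cdot\gamma v$. We have $\|\chi\|_\infty\leq\sqrt{8k}\,\|\xi\|\leq1$, hence $|e^{2i\chi}-1|\geq|\chi|$. It follows that $\|\chi\psi\|\leq Cm\sqrt\delta$. By (\ref{v}) and (\ref{average}), $\|\chi\|\geq\|\xi\|$. Therefore
$$\|\xi\|\leq\|\chi\psi\|+\|\chi\|_\infty\|\psi-1\|\leq Cm\sqrt\delta\,\big(1+k^{7/2}\|\xi\|\big)\leq 2Cm\sqrt\delta,$$
as required.\epr

\section{The speed of random walks on $G$}

In this section, we prove the main result. Let $\mathcal N$ be the set of positive integers which lie in none of the intervals
$$I_j=\big[m_j^2/(9k_j),\ m_j^2k_j^{10}\big],\qquad j\geq1.$$
The sum of $1/n$ over $I_j$ is $O(\log k_j)=O(j)$, while the logarithm of the left endpoint of $I_j$ is of order $10^j$. So $\mathcal N$ has logarithmic density one, in the sense that $\sum_{n\in\mathcal N,\,n\leq x}1/n\sim\log x$.

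\begin{thm}\label{main}
For every admissible measure on $G$, there are constants $C,c>0$ such that
\begin{itemize}
\item[(i)] $\E|W_n|_G\leq C\sqrt n$ for all $n\in\mathcal N$,
\item[(ii)] $\E|W_n|_G\leq C\sqrt n\,(\log n)^{11}$ for all $n\geq2$,
\item[(iii)] $\Prob\big(|W_n|_G\leq c\sqrt n\big)\leq\exp\big(-c(\log n)^2\big)$ for all large $n$.
\end{itemize}
In particular, the random walk is diffusive and is not cautious.
\end{thm}

We keep the notation of Section 5. The following lemma says that the largest of the $M$ lamp displacements has the same order as a typical one, as soon as $\sqrt n\geq mk^5$.

\begin{lem}\label{max}
For all large $j$ and all $n$,
$$\E\,\ell_j(W_n)\leq24R\sqrt n+6m_jk_j^5.$$
\end{lem}
\bpr Let $D=4R\sqrt n/m+k^5$. For $1\leq p\leq k$, let $S_p$ be the set of vectors having $p$ coordinates equal to $\pm p^{-1/2}$ and all others zero. Since $\log(2ex)\leq2\sqrt x$ for $x\geq1$,
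$$|S_p|\leq(2ek/p)^p\leq e^{2\sqrt{kp}}.$$
For $u\in S_p$, the vector $\xi=(kp)^{1/4}u/D$ has norm at most $k^{-4}$. Proposition~\ref{laplace} gives $\E\,e^{\xi\cdot Z_n}\leq e^{\sqrt{kp}}$. Hence, for $x>0$,
$$\Prob\big(u\cdot Z_n\geq xD(kp)^{1/4}\big)\leq e^{-(x-1)\sqrt{kp}}.$$

If $\|z\|_*\geq xD$, then by (\ref{norms}) there is $p$ with $z_p^*\geq xD(k/p)^{1/4}$. So there is $u\in S_p$ with $u\cdot z\geq\sqrt p\,z_p^*\geq xD(kp)^{1/4}$. For $x\geq5$, a union bound gives
$$\Prob(\|Z_n\|_*\geq xD)\leq ke^{-(x-3)\sqrt k}.$$
The left side is the average over $\beta$ of $\Prob(\|Y_\beta(W_n)\|_*\geq xD)$. Both $M$ and $k$ are at most $e^{\sqrt k}$, so
$$\Prob\Big(\max_\beta\|Y_\beta(W_n)\|_*\geq xD\Big)\leq e^{-(x-5)\sqrt k}.$$
Integrating in $x$, we find that this maximum has mean at most $6D$.\epr

\noindent\textbf{Proof of Theorem~\ref{main}}: ~It is enough to consider large $n$.

We start with (i) and (ii). Choose $J$ with
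$$m_J\leq\sqrt n\log n<m_{J+1}.$$
Let $H$ be the largest absolute value of a height of the word $W_n$. Then $H\leq R+\max_{i\leq n}|h(W_i)|$, and $h(W_i)$ is a symmetric random walk on $\Z$ with steps bounded by $R$. The maximal inequalities of Doob and Hoeffding give
$$\E H\leq C\sqrt n,\qquad\Prob(H\geq m_{J+1}/2)\leq2e^{-(\log n)^2/C}.$$
On the event $H\geq m_{J+1}/2$ we use $|W_n|_G\leq Rn$. On its complement we use Proposition~\ref{metric}. Together with Lemma~\ref{max}, this yields
\begin{equation}\label{upper}
\E|W_n|_G\leq C\big(\sqrt n+m_Jk_J^5\big).
\end{equation}
Since $k_J\leq C(\log n)^2$, (ii) follows. Now suppose that $m_Jk_J^5>\sqrt n$. Then $n<m_J^2k_J^{10}$, so $\log n\leq3\log m_J\leq3\sqrt{k_J}$. It follows that $n\geq m_J^2/(\log n)^2\geq m_J^2/(9k_J)$, and so $n\in I_J$. Thus (\ref{upper}) also proves (i).

For (iii), choose $j$ with
$$m_j^3\leq n<m_{j+1}^3.$$
Then $\sqrt n\geq mk^5$ and $k\geq(\log n/30)^2$. Let $0<c_0\leq1$, and suppose that $W_n$ is equal in $G$ to a word $w$ of length at most $c_0\sqrt n$. Then $\pi_j(w)=\pi_j(W_n)$. By (\ref{norms}) and (\ref{lip}), the vectors $f_\beta(w)(0)$ and $f_\beta(W_n)(0)$ have Euclidean norm at most $\sqrt{8k}\,(Rn+1)<N/2$. They are congruent modulo $N$, so they are equal, and $\rho_j(w)=\rho_j(W_n)$. Consequently $\ell_j(W_n)=\ell_j(w)\leq c_0\sqrt n$, and
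$$\|Z_n\|^2\leq8kc_0^2n/m^2.$$
With $\theta=m/\sqrt n$, this shows that
$$\Prob\big(|W_n|_G\leq c_0\sqrt n\big)\leq e^{4c_0^2k}\,\E\,e^{-\theta^2\|Z_n\|^2/2}.$$

Let $g$ be a standard Gaussian vector in $\R^k$, independent of $Z_n$. If $\|g\|\leq k$, then $\|\theta g\|\leq k^{-4}$. So Proposition~\ref{fourier} gives
\begin{align*}
\E\,e^{-\theta^2\|Z_n\|^2/2}=\E\,e^{i\theta g\cdot Z_n}
&\leq\E\,e^{-\kappa\|g\|^2}+\Prob(\|g\|>k)\\
&\leq(1+2\kappa)^{-k/2}+2^{k/2}e^{-k^2/4}.
\end{align*}
Fix $c_0$ with $8c_0^2<\log(1+2\kappa)$. We obtain $\Prob(|W_n|_G\leq c_0\sqrt n)\leq e^{-c_1k}$ for some $c_1>0$ and all large $n$. This is (iii), with $c=\min\{c_0,c_1/900\}$.\epr

Parts (i) and (iii), with Fatou's lemma and the Borel--Cantelli lemma, have the following consequence.

\begin{cor}
For every admissible measure on $G$, almost surely
$$0<\liminf_{n\to\infty}\frac{|W_n|_G}{\sqrt n}<\infty.$$
\end{cor}

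We do not know whether the stronger hypothesis that $\E|W_n|\leq C\sqrt n$ for every $n$ implies cautiousness.

\section{Applications to the spectral profile and F\o lner pairs}

In this section, we show that $G$ fails, at every large scale, the usual geometric criteria for a diffusive bound.

Let $\mu$ be an admissible measure on a group $\Gamma$, and let $(P\varphi)(x)=\sum_s\mu(s)\varphi(xs)$ be its Markov operator on $\ell^2(\Gamma)$. Let $Q_r$ be the projection onto the functions supported in the ball of radius $r$ about the identity, and put
$$\lambda(r)=1-\|Q_rPQ_r\|.$$
Peres and Zheng \cite{PZ} proved that if $\lambda(r)=O(r^{-2})$, then $\E|W_n|=O(\sqrt n)$. Our example shows that a diffusive walk does not imply $\liminf r^2\lambda(r)<\infty$.

\begin{cor}
For every admissible measure on $G$, there is $c'>0$ such that $\lambda(r)\geq c'(\log r)^2/r^2$ for all large $r$.
\end{cor}
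\bpr By the Perron--Frobenius theorem, $Q_rPQ_r$ has a non-zero eigenfunction $\varphi\geq0$, supported in the ball, with eigenvalue $1-\lambda(r)$. Evaluating $(Q_rPQ_r)^n\varphi$ at a point $x$ where $\varphi$ is maximal, we get
$$(1-\lambda(r))^n\leq\Prob(|xW_n|_G\leq r)\leq\Prob(|W_n|_G\leq2r).$$
Take $n=\lceil(2r/c)^2\rceil$, with $c$ as in Theorem~\ref{main}. Part (iii) of that theorem gives $1-\lambda(r)\leq\exp(-c(\log n)^2/n)$.\epr

\begin{defn} (Tessera \cite{Tes}; see also \cite[Section 1.2]{EZ})
A finitely generated group $\Gamma$ has a subsequence of controlled F\o lner pairs if there is a constant $C$ such that, for infinitely many $n\in\N$, there are non-empty sets $E_n'\subseteq E_n$ in the ball of radius $Cn$ with
$$|E_n|\leq C|E_n'|,\qquad d(E_n',\Gamma\setminus E_n)\geq n.$$
\end{defn}

Erschler and Zheng \cite[Lemma 4.5]{EZ} showed that random walks on such a group are cautious. Combining this with Theorem~\ref{main}, we obtain our last result.

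\begin{cor}
Every admissible random walk on $G$ is diffusive, but $G$ has no subsequence of controlled F\o lner pairs.
\end{cor}

\end{document}
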